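# How Many Hidden States Does a Hazard Rate Need? Optimal Approximation Order and the Role of Feedback

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

This paper determines, up to constant factors, how many *hidden states* are needed to reproduce positive hazard rates of given smoothness with given accuracy. Helbing (1998) proposed to explain time-dependent hazard rates by constant transition rates between unobserved states. He conjectured that sequential and parallel transitions can approximate any time-dependence, and he asked for the simplest transition scheme that does so.

The qualitative part of this problem is settled by the theory of *phase-type distributions* (Neuts 1981). These are dense among life-time distributions (Asmussen 2003: Chap. III) and were characterized by O'Cinneide (1990; see also Peralta 2026).

For the quantitative part, the best general error bounds known to us have the order $n^{-\beta/2}$, where $n$ is the number of states and $\beta$ the Hölder smoothness. Nguyen (2026) obtains this order for Erlang mixtures and $\beta\le1$. Lorentz (1963) obtained it for all $\beta>0$ with polynomials having nonnegative Bernstein coefficients, which lead to phase-type models when $e^{-t}$ is used as the variable (Horváth/Vicario 2023). Holtz et al. (2011) showed that Lorentz's order does not characterize the smoothness $\beta$.

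The known restrictions on *arbitrary* transition schemes concern other quantities. Aldous/Shepp (1987) bounded the coefficient of variation, and Dmitriev/Dynkin (1946) bounded single eigenvalues. Recently, Baumann/Linnhoff-Popien (2026) counted weakly damped eigenvalues and found that a frequency band holds only about $\sqrt n$ distinguishable ones. However, eigenvalue counts alone do not limit approximation on a finite time interval. The optimal model constructed below reproduces about $\sqrt{n\log n}$ frequencies although all its eigenvalues are real.

We prove that the optimal worst-case error has the exact order
$$(n\log n)^{-\beta/2}\qquad\text{for every }\beta>0 .$$
It is attained by purely *sequential transitions*, which improves the earlier bounds by a logarithmic factor. The principal contribution is the matching lower bound, which holds for every transition scheme, with any amount of *feedback* and arbitrarily large rates. We also show that, for particular hazard rates, feedback reduces the required number of states to roughly its square root.

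## 2 Hidden State Models

### 2.1 Preliminaries

Let a detected state comprise the hidden states $k=1,\dots,n$. These are initially occupied with probabilities forming a row vector $\alpha$. Transitions from $k$ to $l$ have constant rates $Q_{kl}\ge0$. The detected transition, called the *exit*, occurs from $k$ at a rate $q_k\ge0$. With $Q_{kk}:=-q_k-\sum_{l\ne k}Q_{kl}$, the *effective survivor function, density,* and *hazard rate* are
$$S_{\rm eff}(t)=\alpha e^{tQ}\mathbf 1,\qquad f_{\rm eff}=-S_{\rm eff}',\qquad w_{\rm eff}=f_{\rm eff}/S_{\rm eff}.\tag{1}$$

A model is *feedback-free* if its transition scheme has no directed cycle. We admit *stayers*, i.e. hidden states which are never left. This is only a convenience, since adding a small constant to all $q_k$ makes the exit certain and raises $w_{\rm eff}$ by exactly that constant.

The observation period is scaled to $[0,1]$. The norms $\|\cdot\|_2\le\|\cdot\|_\infty$ refer to this interval, except that for periodic functions the supremum is taken over a period. A prescribed hazard rate $h$ has the survivor function $S_h(t)=\exp(-\int_0^th)$ and the density $f_h=hS_h$.

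### 2.2 Central Concepts and Results

Write $\beta=r+\gamma$ with an integer $r\ge0$ and $0<\gamma\le1$. The *Hölder norm* is
$$\|h\|_{C^\beta}:=\max\Big\{\|h\|_\infty,\dots,\|h^{(r)}\|_\infty,\ \sup_{s\ne t}\frac{|h^{(r)}(s)-h^{(r)}(t)|}{|s-t|^\gamma}\Big\}.$$
For fixed $0<a<B$ we consider the class
$$\mathcal H:=\{h:\ h\ge a,\ \|h\|_{C^\beta}\le B\}.$$
The letters $c,C$ denote positive constants which depend only on $\beta,a,B$ and may change from line to line. Throughout, $n$ exceeds a constant of this kind. We will prove the following statements.

**(A) Upper bound.** For every $h\in\mathcal H$ there is a sequential model with at most $n$ hidden states such that
$$\|w_{\rm eff}-h\|_\infty\le C(n\log n)^{-\beta/2}.\tag{2}$$

**(B) Lower bound.** There is an $h\in\mathcal H$ such that every model with at most $n$ hidden states has
$$\|w_{\rm eff}-h\|_2\ge c\,(n\log n)^{-\beta/2}.\tag{3}$$
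If $\beta$ is not an integer, the same $h$ serves for all $n$.

**(C) Gain by feedback.** For each non-integer $\beta$ there is a positive $h\in C^\beta$ which models with at most $n$ hidden states approximate uniformly with error $O(n^{-\beta})$, whereas all feedback-free ones obey (3).

By (A) and (B), the least number of hidden states which guarantees the accuracy $\varepsilon$ throughout $\mathcal H$ has the exact order
$$\frac{\varepsilon^{-2/\beta}}{\log(1/\varepsilon)}\qquad(\varepsilon\to0).\tag{4}$$

### 2.3 Auxiliary Relations

Let $0\le h\le B$. We can pass between hazard rates and densities by means of
$$f_{\rm eff}-f_h=(w_{\rm eff}-h)S_{\rm eff}+h\,(S_{\rm eff}-S_h).\tag{5}$$
Since $e^{-x}$ has Lipschitz constant 1 for $x\ge0$, we get
$$\|S_{\rm eff}-S_h\|_\infty\le\|w_{\rm eff}-h\|_2,\qquad \|f_{\rm eff}-f_h\|_2\le(1+B)\|w_{\rm eff}-h\|_2.\tag{6}$$
Conversely, $\|S_{\rm eff}-S_h\|_\infty\le\|f_{\rm eff}-f_h\|_\infty$. If the right-hand side is at most $e^{-B}/2$, then $S_{\rm eff}\ge e^{-B}/2$, and (5) gives
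$$\|w_{\rm eff}-h\|_\infty\le2e^B(1+B)\,\|f_{\rm eff}-f_h\|_\infty.\tag{7}$$

We also use three classical results (DeVore/Lorentz 1993; Rudin 1959):

1. *Jackson's theorem.* A $2\pi$-periodic $f\in C^\beta$ differs from some real trigonometric polynomial of degree at most $d$ by at most $Cd^{-\beta}\|f\|_{C^\beta}$.
2. *Bernstein's inequality.* A trigonometric polynomial $g$ with angular frequencies at most $\Omega$ fulfils $\|g'\|_\infty\le\Omega\|g\|_\infty$.
3. *Rudin–Shapiro signs.* There are $\rho_j=\pm1$ with $|\sum_{j=1}^J\rho_je^{\mathrm ijx}|\le5\sqrt J$ for all $J$ and all real $x$.

Finally, let $m$ run through powers of 2 or powers of 3, and let $\|g_m^{(j)}\|_\infty\le Cm^j$ for $0\le j\le r+1$. If $\beta$ is not an integer, or if the sum has only one term, then
$$\Big\|\sum_m m^{-\beta}g_m\Big\|_{C^\beta}\le C.\tag{8}$$
Indeed, the derivatives up to order $r$ converge uniformly, and the $r$th one changes over a distance $x$ by at most $C\sum_m m^{-\gamma}\min(1,mx)\le Cx^\gamma$.

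## 3 Sequential Transitions

To prove (A), we expand a trigonometric approximation of $f=f_h$ into Erlang densities. The expansion itself is well known (Maier 1991; Peralta 2026). The point is that its first $n$ coefficients stay positive for frequencies up to the order $\sqrt{n\log n}$.

### 3.1 An Expansion with Positive Coefficients

We have $\|f\|_{C^\beta}\le C$, $f\ge ae^{-B}$, and $\int_0^1f\le1-e^{-B}$. Continue $f$ by its Taylor polynomials at 0 and 1, and apply a fixed smooth cutoff. This yields a $2\pi$-periodic extension with Hölder norm at most $C$. Hence there is a $\sigma\in(0,1]$, depending only on $\beta,a,B$, with
$$f\ge\tfrac12ae^{-B}\ \text{ on }[0,1+\sigma],\qquad\int_0^{1+\sigma}f\le1-\tfrac12e^{-B}.\tag{9}$$
Put
$$\lambda:=\frac n{1+\sigma},\qquad K:=\Big\lfloor\tfrac14\sqrt{\beta n\log n}\Big\rfloor,\qquad\text{so that}\quad e^{2K^2/n}\le n^{\beta/8}.$$
Let $T$ and $T_0$ be Jackson approximations of $f$ of degrees $K$ and $\lfloor n^{1/4}\rfloor$. The Taylor series of the entire function $e^{\lambda t}T(t)$ gives
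$$T(t)=\sum_{k=0}^\infty u_k\,e^{-\lambda t}\frac{(\lambda t)^k}{k!},\qquad u_k:=\Big(1+\frac1\lambda\frac d{dt}\Big)^kT\,\Big|_{t=0}.\tag{10}$$

In terms of the operator
$$(Ug)(t):=g(t-1/\lambda)+\lambda^{-1}g'(t-1/\lambda)$$
we have $u_k=(U^kT)(k/\lambda)$. This operator maps the trigonometric polynomials of degree at most $d$ into themselves. For such $g$, Taylor's formula, Bernstein's inequality, and $\lambda\ge n/2$ imply
$$\|Ug-g\|_\infty\le\frac{\|g''\|_\infty}{2\lambda^2}\le\frac{2d^2}{n^2}\|g\|_\infty .$$
The binomial expansion of $[I+(U-I)]^k$ therefore yields
$$\|U^kg-g\|_\infty\le\big[(1+2d^2/n^2)^k-1\big]\|g\|_\infty.\tag{11}$$

We apply (11) separately to $T_0$, whose norm is at most $C$, and to $T-T_0$, whose norm is at most $Cn^{-\beta/4}$. This gives
$$\max_{k<n}|u_k-f(k/\lambda)|\le C\big(n^{-1/2}+n^{\beta/8}n^{-\beta/4}+K^{-\beta}\big)\longrightarrow0 .$$
By (9), the numbers $p_k:=u_k/\lambda$ with $k<n$ are positive. Their sum differs by $o(1)$ from a Riemann sum for $\int_0^{1+\sigma}f$, so it is less than 1. These estimates are uniform in $h\in\mathcal H$.

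### 3.2 Construction of the Model

Put $R_k:=1-\sum_{l<k}p_l>0$ for $0\le k\le n$. Consider the scheme $0\to1\to\dots\to n$, started in 0, with
$$Q_{k,k+1}=\lambda R_{k+1}/R_k,\qquad q_k=\lambda p_k/R_k\qquad(k<n),$$
where state $n$ is a stayer. Each state $k<n$ has the overall departure rate $\lambda$, and it is occupied at time $t$ with probability $R_ke^{-\lambda t}(\lambda t)^k/k!$. Thus $f_{\rm eff}$ consists exactly of the terms $k<n$ of (10).

For the remaining terms, (11) gives $|u_k|\le C(1+2K^2/n^2)^k$. Put $z:=1+\sigma$ and insert the factors $z^{k-n}\ge1$. For $0\le t\le1$ we find
$$|T(t)-f_{\rm eff}(t)|\le Cz^{-n}e^{\lambda[z(1+2K^2/n^2)-1]}\le Cn^{\beta/8}e^{-n(\log z-1+1/z)} .$$
This is exponentially small because $\log z>1-1/z$. Hence $\|f_{\rm eff}-f\|_\infty\le CK^{-\beta}$ on $[0,1]$. Using (7) and replacing $n$ by $n-1$, we arrive at statement (A).

## 4 Cyclic Transitions

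Before treating the general case we prove (C). It shows that arguments for feedback-free models cannot simply be carried over to arbitrary ones. In this section $\beta$ is not an integer.

### 4.1 Parallel Rings

For $m=4,8,16,\dots$ take a ring of states $k=0,\dots,m-1$, in which each state leads to the next at the rate $m^2$. From state $k$, the exit occurs at the rate $[2+\cos(2\pi k/m)]/3$, and a common stayer is entered at the rate $[1-\cos(2\pi k/m)]/3$. The system starts in state 0 of ring $m$ with a probability $\alpha_m$ proportional to $m^{-\beta}$.

Each ring is left at the total rate 1, whatever the position in it. Until then, the position is a Poisson variable of mean $m^2t$ taken modulo $m$. The exit density of this infinite system is therefore
$$f(t)=\frac{e^{-t}}3\sum_m\alpha_m\big(2+\operatorname{Re}e^{\mu_mt}\big),\qquad\mu_m:=m^2\big(e^{2\pi\mathrm i/m}-1\big),\tag{12}$$
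where
$$|\mu_m|\le2\pi m,\qquad-2\pi^2\le\operatorname{Re}\mu_m\le0,\qquad4m\le\operatorname{Im}\mu_m\le2\pi m.\tag{13}$$

By (8) we have $f\in C^\beta$. Moreover, $e^{-t}/3\le f(t)\le e^{-t}$, so $h(t):=f(t)/(1-\int_0^tf)$ is a positive hazard rate in $C^\beta$.

Now keep only the rings with $m\le n/2$, and assign the remaining initial probability to the stayer. This model has at most $n$ states, and its density differs from $f$ by at most $\sum_{m>n/2}\alpha_m=O(n^{-\beta})$. By (7), the same order holds for the hazard rate.

### 4.2 Comparison with Feedback-Free Models

Without feedback, every path to the exit contains at most $n$ states. The Laplace transform $\tilde f_{\rm eff}(s)$ is then a mixture, of total weight at most 1, of products of at most $n$ factors $w/(w+s)$ with $w>0$. For $s=-x+\mathrm iy$ with $y\ne0$ one has $|w+s|\ge w|y|/|s|$, an estimate also used by Peralta (2026: Prop. 3.5). Consequently,
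$$|\tilde f_{\rm eff}(-x+\mathrm iy)|\le e^{nx^2/(2y^2)}.\tag{14}$$

Fix a smooth $\varphi\ge0$ with support $[1/4,3/4]$, and put $\Psi(z):=\int\varphi(t)e^{zt}dt$. Integration by parts shows that, for every $j$,
$$|\Psi(z)|\le C_j(1+|z|)^{-j}e^{\operatorname{Re}z/4}\qquad(\operatorname{Re}z\le0).\tag{15}$$
Parseval's formula gives
$$I_\omega(f_{\rm eff}):=\int f_{\rm eff}(t)\varphi(t)e^{-\mathrm i\omega t}dt=\frac1{2\pi\mathrm i}\int_{\mathrm i\mathbb R}\tilde f_{\rm eff}(s)\Psi(s-\mathrm i\omega)\,ds .$$

All poles are real. We may therefore replace the segment from $\mathrm i\omega/2$ to $3\mathrm i\omega/2$ by the other three sides of the rectangle whose left side lies at $\operatorname{Re}s=-\omega^2/(16n)$. On these sides, the bound (14) is at most $e^{x/8}$, while (15) supplies the factor $e^{-x/4}$. On the whole contour apart from the left side, $|s-\mathrm i\omega|\ge\omega/2$. Thus, for $\omega\ge1$,
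$$|I_\omega(f_{\rm eff})|\le C\big(\omega^{-\beta-1}+e^{-\omega^2/(128n)}\big).\tag{16}$$

Let $m$ be the least power of 2 with $m^2\ge8(\beta+1)n\log n$, and put $\omega:=\operatorname{Im}\mu_m$. Then (16) is $O(m^{-\beta-1})$.

For the density (12), in contrast, the term $e^{\mu_mt}$ contributes $\alpha_m\Psi(\operatorname{Re}\mu_m-1)/6\ge cm^{-\beta}$ to $I_\omega(f)$. By (13), all other frequencies in (12) differ from $\omega$ by at least $m/2$, so by (15) they contribute $O(m^{-\beta-1})$ in total. It follows that $\|f_{\rm eff}-f\|_2\ge cm^{-\beta}$. Together with (6) this proves (C).

## 5 The General Case

A ring of $n$ states can carry a frequency of order $n$, so no bound like (16) holds in general. We will show instead that the time shifts of a model's output span only a limited number of directions, up to a small error.

### 5.1 An Inequality for Paths

Let $A$ be an $n\times n$ matrix with nonnegative off-diagonal entries and nonpositive row sums, and put $P_t:=e^{tA}$. Let $\varpi\ge0$ be a row vector with $\varpi A\le0$, which implies $\varpi P_t\le\varpi$. For scalar or vector-valued functions of the hidden state we define
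$$\langle F,G\rangle:=\sum_k\varpi_kF(k)\cdot G(k),\qquad\|F\|^2:=\langle F,F\rangle,\qquad\mathcal E(F):=-\langle F,AF\rangle .$$
Since $|P_tF|^2\le P_t|F|^2$, we have $\|P_tF\|\le\|F\|$.

Assume that $F$ takes values in $\mathbb R^L$ and fulfils
$$\sum_k\varpi_kF(k)F(k)^{\mathsf T}\le I\tag{17}$$
in the sense of quadratic forms. We claim that, whatever the dimension $L$,
$$\|F-P_tF\|^2\le\sqrt{50\,n\,t\,\mathcal E(F)}.\tag{18}$$
As in Aldous/Shepp (1987), the idea is that a path through few states cannot travel far without a large sum of squared jumps. Here each state is counted with a weight that depends on the direction of $F$. The derivation has three steps.

*Squared jumps.* Let $X_t$ be the Markov chain with rates $A_{kl}$ which jumps to an absorbing state $\dagger$ at the rate $A_{k\dagger}:=-\sum_lA_{kl}$. Put $F(\dagger):=0$. Write $\mathbb E:=\sum_k\varpi_k\mathbb E_k$, where $\mathbb E_k$ is the expectation for $X_0=k$. Let $V$ be the sum of the squared lengths of the jumps of $F(X)$ up to time $t$. In state $k$, its expected growth rate is
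$$\sum_{l\ne k}A_{kl}|F(l)-F(k)|^2=(A|F|^2)(k)-2F(k)\cdot(AF)(k),$$
where the sum includes $l=\dagger$. Using first $\varpi P_u\le\varpi$ and then $\varpi A\le0$, we get
$$\mathbb EV\le2t\,\mathcal E(F).\tag{19}$$

*Removal of loops.* Put $\hat x:=x/|x|$ and $\hat0:=0$. For a unit vector $e$ define
$$\theta(x):=e\cdot\hat x,\qquad\psi(x):=|x|\,\theta(x)\,|\theta(x)| .$$
Then
$$\psi(x)-\psi(y)=e\cdot(x-y)\,|\theta(x)|+|y|\,\theta(y)\big(|\theta(x)|-|\theta(y)|\big).$$
For $0<|y|\le|x|$, the identity $|x-y|^2=(|x|-|y|)^2+|x||y||\hat x-\hat y|^2$ shows that $|y||\hat x-\hat y|\le|x-y|$. By symmetry we obtain, for all $x$ and $y$,
$$|\psi(x)-\psi(y)|\le\big(|\theta(x)|+|\theta(y)|\big)|x-y|.\tag{20}$$

Erase the loops from the path leading from $X_0$ to $X_t$. The remaining path visits each state at most once, and its steps are distinct jumps of the original path. Summing (20) along it and applying the Cauchy–Schwarz inequality gives
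$$\psi(F(X_0))-\psi(F(X_t))\le2\Big(\sum_{l=1}^n\theta(F(l))^2\Big)^{1/2}V^{1/2}.$$

We choose $e=\hat F(X_0)$ and abbreviate $r_u:=|F(X_u)|$ and $\chi:=\hat F(X_0)\cdot\hat F(X_t)$. Multiplication by $r_0$ yields
$$r_0^2-r_0r_t\chi|\chi|\le2\Big(\sum_{l=1}^n\big[F(X_0)\cdot\hat F(l)\big]^2\Big)^{1/2}V^{1/2},$$
which is also true if $r_0=0$. By (17), $\mathbb E[F(X_0)\cdot\hat F(l)]^2\le1$ for each $l$. Hence (19) and the Cauchy–Schwarz inequality imply
$$\mathbb E\big[r_0^2-r_0r_t\chi|\chi|\big]\le2\sqrt{2nt\,\mathcal E(F)}.\tag{21}$$

*Return to the norm.* From $\mathbb Er_t^2\le\mathbb Er_0^2$ we get $\mathbb E[r_0^2-r_0r_t]\ge0$. Moreover, $1-\chi|\chi|\ge\frac45(1-\chi)$ for $|\chi|\le1$. The left-hand side of (21) therefore equals
$$\mathbb E[r_0^2-r_0r_t]+\mathbb E\big[r_0r_t(1-\chi|\chi|)\big]\ge\tfrac45\,\mathbb E[r_0^2-r_0r_t\chi]=\tfrac45\langle F,F-P_tF\rangle .$$
Finally, $\|P_tF\|\le\|F\|$ gives $\|F-P_tF\|^2\le2\langle F,F-P_tF\rangle$. This proves (18).

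### 5.2 The Effective Dimension of a Model

Consider any model $(\alpha,Q)$ with $n$ hidden states. Smaller models are included by adding unused states. Put
$$A:=Q-I,\qquad\varpi:=\int_0^\infty\alpha P_t\,dt .$$
Then $\varpi A=-\alpha\le0$ and $\sum_k\varpi_k\le1$. Let $v\in[0,1]^n$ and $y(t):=\alpha P_tv$. Suppose that $\eta>0$ and the integer $L$ fulfil
$$\Lambda:=\log(1+\eta^{-2})\le n,\qquad L\ge12\sqrt{n\Lambda}.\tag{22}$$
With $\delta:=1/(3L)$ we form the *Hankel operator*
$$(H_y\xi)(t):=\sum_{j=0}^{L-1}\xi_j\,y\big(t+\tfrac13+j\delta\big),\qquad\xi\in\mathbb R^L,\quad0\le t\le\tfrac13 .$$
Its rank is at most $n$, which is the usual way of bounding the size of a linear system from below (cf. Hokanson 2018). For Markov models we will find a much stronger restriction:
$$\int_0^{1/3}(H_y\xi)^2dt\le15\eta^2|\xi|^2\quad\text{on a subspace of dimension at least }L/15.\tag{23}$$

*Choice of a time.* Put $v_j(s):=P_{s+j\delta}v$ for $0\le j\le L$, so that $\|v_j(s)\|\le1$. Let $G(s)$ be the Gram matrix of $v_0(s),\dots,v_{L-1}(s)$. By Hadamard's inequality,
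$$\Phi(s):=\log\det\big(I+\eta^{-2}G(s)\big)$$
lies between 0 and $L\Lambda$. Hence there is an $s\in[0,1/3]$ with $-\Phi'(s)\le3L\Lambda$. We fix this $s$ and define
$$M:=G+\eta^2I,\qquad F:=M^{-1/2}(v_0,\dots,v_{L-1})^{\mathsf T},\qquad W:=M^{-1/2}GM^{-1/2}.$$
The matrix in (17) equals $W$, and $W\le I$. Furthermore, $\Phi'(s)=\operatorname{tr}(M^{-1}G')=-2\mathcal E(F)$. Thus $\delta\,\mathcal E(F)\le\Lambda/2$, and (18) gives
$$\|F-P_\delta F\|^2\le5\sqrt{n\Lambda}.\tag{24}$$

*Comparison of two volumes.* Take orthonormal vectors $e_0,\dots,e_L$ in an auxiliary space, and put $z_j:=v_j\oplus\eta e_j$. Let $D$ be the Gram determinant of $z_0,\dots,z_L$. The first $L$ of these vectors have the Gram matrix $M$, and $z_L$ has a distance of at least $\eta$ from their span. Therefore
$$D\ge\eta^2\det M .$$

The determinant is unchanged if we pass to the vectors $z_0-z_1,\dots,z_{L-1}-z_L,z_L$. Let $G_\Delta$ be the Gram matrix of the differences $v_j-v_{j+1}$. The Gram matrix of the differences $e_j-e_{j+1}$ is at most $4I$, and $z_L$ has squared length at most $1+\eta^2$. Hence
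$$D\le(1+\eta^2)\det(G_\Delta+4\eta^2I).$$

It follows that the positive definite matrix $M^{-1/2}(G_\Delta+4\eta^2I)M^{-1/2}$ has determinant at least $e^{-\Lambda}$. By the inequality of the arithmetic and geometric means, its trace is at least $Le^{-\Lambda/L}\ge L-\Lambda$. Since $P_\delta v_j=v_{j+1}$ and $\eta^2M^{-1}=I-W$, this reads
$$\|F-P_\delta F\|^2+4(L-\operatorname{tr}W)\ge L-\Lambda .$$
With (22) and (24) we obtain $4\operatorname{tr}W\le3L+6\sqrt{n\Lambda}\le7L/2$, that is, $\operatorname{tr}W\le7L/8$.

*Small eigenvalues.* Each eigenvalue of $G$ above $15\eta^2$ contributes more than $15/16$ to $\operatorname{tr}W$. So there are at most $14L/15$ such eigenvalues. For $\xi$ in the span of the remaining eigenvectors, the function $u:=P_{1/3-s}\sum_j\xi_jv_j$ fulfils $\|u\|^2\le\xi^{\mathsf T}G\xi\le15\eta^2|\xi|^2$. Moreover, $(H_y\xi)(t)=\alpha P_tu$, and
$$\int_0^\infty(\alpha P_tu)^2dt\le\int_0^\infty\alpha P_t(u^2)\,dt=\|u\|^2 .$$
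This proves (23).

### 5.3 Hazard Rates Requiring the Full Number of States

It remains to find a hazard rate whose Hankel operator is large in almost all directions. For $m=3,9,27,\dots$ we use the Rudin–Shapiro signs to define
$$g_m(t):=\frac1{\sqrt m}\sum_{j=1}^{(m-1)/2}\rho_j\sin\big(6\pi(m+j)t\big).$$
These functions have the period $1/3$, vanish at 0, and have pairwise disjoint sets of frequencies. Items 2 and 3 of Section 2.3 give $\|g_m^{(j)}\|_\infty\le4(9\pi m)^j$.

Let $L$ be the least power of 3 with $L\ge12\sqrt{(2\beta+3)n\log n}$, and put
$$g:=\begin{cases}\sum_m m^{-\beta-1}g_m&\text{if }\beta\text{ is not an integer},\\ L^{-\beta-1}g_L&\text{otherwise}.\end{cases}$$
In the first case $g$ does not depend on $n$. In both cases $\|g\|_{C^{\beta+1}}\le C$, by (8) with $\beta+1$ in place of $\beta$.

With $b:=(a+B)/2$ we define
$$h(t):=b-\frac d{dt}\log\big(1+\kappa e^{(b+1)t}g(t)\big).$$
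Hölder norms are submultiplicative up to a constant, so the power series of the logarithm gives $\|h-b\|_{C^\beta}\le C\kappa$ for small $\kappa$. We fix $\kappa>0$, depending only on $\beta,a,B$, such that $h\in\mathcal H$. Then
$$Z_h(t):=e^{-t}S_h(t)=e^{-(b+1)t}+\kappa g(t).\tag{25}$$

Now take any model with at most $n$ hidden states, and put $Z(t):=e^{-t}S_{\rm eff}(t)=\alpha P_t\mathbf 1$. We apply Section 5.2 with
$$v:=\mathbf 1-P_{\delta/2}\mathbf 1,\qquad\zeta:=\kappa L^{-\beta-1},\qquad\eta:=\zeta/20 .$$
For large $n$ we have $60\le L\le n$ and $\Lambda\le(2\beta+3)\log n\le n$, so (22) holds. The output is $y(t)=Z(t)-Z(t+\delta/2)$, and we compare it with $y_h(t):=Z_h(t)-Z_h(t+\delta/2)$.

Restrict the subspace in (23) by the two conditions
$$\sum_j\xi_j=0,\qquad\sum_j\xi_je^{-(b+1)j\delta}=0 .$$
The resulting subspace $\mathcal N$ has dimension at least $L/15-2\ge L/30$. For $\xi\in\mathcal N$, the exponential in (25) does not contribute to $H_{y_h}\xi$.

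Let $\nu$ run through $\pm(L+1),\dots,\pm(3L-1)/2$. The coefficient of $e^{6\pi\mathrm i\nu t}$ in $H_{y_h}\xi$ has the modulus
$$\frac{\zeta}{2\sqrt L}\;\big|1-e^{\pi\mathrm i\nu/L}\big|\;\Big|\sum_j\xi_je^{2\pi\mathrm i\nu j/L}\Big| .$$
The middle factor is at least $\sqrt2$. The numbers $\nu$ represent each nonzero residue modulo $L$ exactly once. Since $\sum_j\xi_j=0$, the squares of the last factors add up to $L|\xi|^2$. Parseval's formula on $[0,1/3]$ now gives
$$\int_0^{1/3}(H_{y_h}\xi)^2dt\ge\frac{\zeta^2}6|\xi|^2 .$$

Because $1/\sqrt6-\sqrt{15}/20>1/5$, comparison with (23) yields
$$\int_0^{1/3}(H_{y-y_h}\xi)^2dt\ge\frac{\zeta^2}{25}|\xi|^2\qquad(\xi\in\mathcal N).$$
We sum this over an orthonormal basis of $\mathcal N$ and apply Bessel's inequality at each $t$:
$$\frac L{30}\cdot\frac{\zeta^2}{25}\le\sum_{j=0}^{L-1}\int_0^{1/3}\big|(y-y_h)(t+\tfrac13+j\delta)\big|^2dt\le L\int_0^{1-\delta/2}|y-y_h|^2dt\le L\,\frac{\delta^2}4\,\|Z'-Z_h'\|_2^2 .$$
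The last step uses $(y-y_h)(t)=-\int_t^{t+\delta/2}(Z'-Z_h')$ and the Cauchy–Schwarz inequality. With $\delta=1/(3L)$ we get $\|Z'-Z_h'\|_2\ge L\zeta/5$.

On the other hand, $Z'=-e^{-t}(S_{\rm eff}+f_{\rm eff})$, and likewise for $Z_h$. By (6), $\|Z'-Z_h'\|_2\le(2+B)\|w_{\rm eff}-h\|_2$. Altogether,
$$\|w_{\rm eff}-h\|_2\ge\frac{\kappa L^{-\beta}}{5(2+B)}\ge c\,(n\log n)^{-\beta/2},$$
which is statement (B).

## 6 Summary and Outlook

On a finite observation period, positive hazard rates of smoothness $\beta$ can be reproduced within an error $\varepsilon$ by a number of hidden states of order $\varepsilon^{-2/\beta}/\log(1/\varepsilon)$. In the worst case no transition scheme improves this order, even if the error is measured only in the quadratic mean. A single sequence of stages with a common departure rate, ending in a stayer, is therefore optimal for the class up to a constant factor.

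For an individual hazard rate the simplest scheme can be quite different. In Section 4, parallel rings need only $O(\varepsilon^{-1/\beta})$ states, while feedback-free models need the full number (4).

The following questions remain open:

1. What are the best constants in (2) and (3), and does feedback change them?
2. What is the optimal order if the hazard rate may vanish, i.e. for $a=0$?
3. Does (3) also hold for the mean absolute error?
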